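\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bor}{\mathfrak{b}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\lex}{\mathrm{lex}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Borel subalgebras of Kac--Moody algebras]
{Borel subalgebras of Kac--Moody algebras \\ and orders on the root lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakobsen and Kac attached a Borel subalgebra of a Kac--Moody algebra to every
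partition of its root system into two opposite closed subsets. They, and
independently Futorny, classified these partitions in affine type. We solve the
classification problem in indefinite type.

For an arbitrary generalized Cartan matrix, we prove that the closed sets of roots
are the intersections of the root system with submonoids of the root lattice. It
follows that all Borel and parabolic sets of roots are cut out by lexicographic
inequalities. In the symmetrizable case we give a recursive list of the Borel sets
without repetitions. It is built from infinite reduced words, parabolic induction,
and hyperplanes through the interior of the imaginary cone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Borel sets of roots}
Let $\g$ be the complex Kac--Moody algebra of a generalized Cartan matrix
$A=(a_{ij})_{i,j\in I}$ with $I$ finite. Denote its Cartan subalgebra by $\h$, its
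root system by $\Delta=\Delta_+\sqcup\Delta_-$, its root lattice by $Q$ and its Weyl
group by $W$. Put $V=Q\otimes\RR$. Roots may be real or imaginary throughout.

A subset $P\subseteq\Delta$ is \emph{closed} if $\alpha,\beta\in P$ and
$\alpha+\beta\in\Delta$ imply $\alpha+\beta\in P$. A closed set is
\emph{parabolic} if $P\cup-P=\Delta$, and it is a \emph{Borel set} if in addition
$P\cap-P=\varnothing$. Following Jakobsen and Kac \cite{JK1}, the
\emph{Borel subalgebras} of $\g$ containing $\h$ are the subalgebras
\[
\bor_P=\h\oplus\bigoplus_{\alpha\in P}\g_\alpha,\qquad\text{$P$ a Borel set}.
\]
Any sequence $\eta_1,\dots,\eta_m\in V^*$ gives a parabolic set
\begin{equation}\label{e:lex}
\{\alpha\in\Delta\mid(\eta_1(\alpha),\dots,\eta_m(\alpha))\geq_{\lex}0\}.
\end{equation}
We call such sets \emph{lexicographic}.

In finite type all Borel sets are conjugate to $\Delta_+$. In affine type there are
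others, which lead to new highest weight modules, and they are well understood.

\begin{theorem}[Jakobsen--Kac \cite{JK1,JK2}, Futorny \cite{F},
Dimitrov--Futorny--Grantcharov \cite{DFG}]
If $\g$ is affine, then its Borel sets form finitely many orbits under
$W\times\{\pm1\}$, and all its parabolic sets are lexicographic.
\end{theorem}

The proofs use the explicit description of affine root systems. There is no
comparable description for a general matrix of indefinite type, and to our knowledge
the Borel sets have not been determined there. A basic part of the problem is to
compare two definitions. Dimitrov and Penkov \cite{DP} require the set of roots of a
Borel subalgebra to span a cone containing no line. This condition concerns sums of
arbitrarily many roots, whereas closedness concerns only sums of two. The additive
and the lexicographic definitions of parabolic sets were compared in \cite{DFG}.
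They agree for finite dimensional simple, affine and toroidal Lie algebras, but
differ for some finite dimensional simple Lie superalgebras.

We show that they agree for all Kac--Moody algebras. We then list the Borel sets of
the symmetrizable ones.

\subsection{Results on closed sets}
For $S\subseteq\Delta$, let $\NN S$ be the submonoid of $Q$ generated by $S$. The
first two theorems do not need $A$ to be symmetrizable.

\begin{theorem}\label{t:closed}
A subset $S\subseteq\Delta$ is closed if and only if $S=\Delta\cap\NN S$.
\end{theorem}

A \emph{Levi subsystem} is a set $\Phi=\Delta\cap U$, where $U$ is a subspace of
$V$. Its \emph{rank} is $\dim\Span\Phi$. Parabolic, Borel and lexicographic subsets
of $\Phi$ are defined as above, with $\Phi$ in place of $\Delta$. We work with all
Levi subsystems because they arise in the inductive description of the Borel sets of
$\Delta$ itself.

\begin{theorem}\label{t:lex}
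The parabolic sets of a Levi subsystem are exactly its lexicographic subsets. In
particular, the Borel sets of $\Delta$ are exactly the sets
$\{\alpha\in\Delta\mid\alpha\succ0\}$, where $\succ$ is a translation invariant
total order on $Q$.
\end{theorem}

As a consequence, the Verma modules of every Borel subalgebra $\bor_P$ have unique
simple quotients; see Corollary \ref{c:verma}.

\subsection{The list of Borel sets}\label{s:list}
Different orders can give the same Borel set. To remove this redundancy, assume now
that $A$ is symmetrizable.

For a Levi subsystem $\Phi$, put $\Phi_\pm=\Phi\cap\Delta_\pm$, and let
$\Phi^{\im}_+$ be the set of imaginary roots in $\Phi_+$. Let $W_\Phi$ be the group
generated by the reflections in the real roots of $\Phi$. It preserves $\Phi$, and
each $w\in W_\Phi$ has a finite inversion set $N_\Phi(w)=\Phi_+\cap w\Phi_-$. By a
\emph{limit Borel set} of $\Phi$ we mean a set
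\[
(\Phi_+\setminus N)\sqcup(-N),\qquad N=\bigcup_{n\geq1}N_\Phi(w_n),
\]
where $w_n\in W_\Phi$ and $N_\Phi(w_1)\subseteq N_\Phi(w_2)\subseteq\cdots$. For
$\Phi=\Delta$, the sets $N$ that occur are the inversion sets of the finite and
infinite reduced words.

\begin{theorem}\label{t:limit}
The Borel sets of $\Phi$ which contain $\Phi^{\im}_+$ are exactly the limit Borel
sets of $\Phi$.
\end{theorem}

The other Borel sets need some notation. For $J\subseteq I$, put
\[
V_J=\Span\{\alpha_j\mid j\in J\},\qquad
J^\perp=\{i\in I\setminus J\mid a_{ij}=0\text{ for all }j\in J\},
\]
where the $\alpha_j$ are the simple roots. Let $\sigma$ be a finite, possibly empty,
sum of elements of $\Phi^{\im}_+$. Choose $w\in W$ such that $w^{-1}\sigma$ is
antidominant. Let $J$ be the support of $w^{-1}\sigma$, and let $J_1,\dots,J_r$ be
the connected components of $J$ in the Dynkin diagram. Define $V_\sigma=wV_J$ and
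\begin{equation}\label{e:pieces}
\begin{gathered}
\Phi_0=\Phi\cap wV_{J^\perp},\qquad
\Phi_a=\Phi\cap wV_{J_a}\quad(1\leq a\leq r),\\
\Phi^\sigma=\Phi\cap w\big(\Delta_+\setminus(V_J\cup V_{J^\perp})\big).
\end{gathered}
\end{equation}
None of these depends on the choice of $w$; see \S\ref{s:anti}.

Call $\gamma\in\Phi^{\im}_+$ a \emph{full root} of $\Phi$ if
$\Phi\subseteq V_\gamma$, and call $\Phi$ \emph{connected} if it has a full root. The
subsystems $\Phi_1,\dots,\Phi_r$ are connected, and so is $\Delta$ if $A$ is
indecomposable and not of finite type. A Borel set of a connected $\Phi$ is
\emph{positive} if it contains all full roots, \emph{negative} if it contains none,
and \emph{mixed} otherwise.

\begin{theorem}\label{t:class}
Let $A$ be symmetrizable and let $\Phi$ be a Levi subsystem.
\begin{enumerate}
\item $\Phi$ is a disjoint union of a finite Levi subsystem and finitely many
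connected ones, in such a way that the Borel sets of $\Phi$ are the unions of one
Borel set of each part. The Borel sets of the finite part are limit Borel sets.
\end{enumerate}
Assume now that $\Phi$ is connected.
\begin{enumerate}
\setcounter{enumi}{1}
\item The mixed Borel sets of $\Phi$ are the sets
\[
P=\{\alpha\in\Phi\mid\eta(\alpha)>0\}\sqcup P',
\]
where $\eta\in(\Span\Phi)^*$ takes both positive and negative values on
$\Phi^{\im}_+$, and $P'$ is any Borel set of $\Phi\cap\ker\eta$. The set $P$
determines $P'$, and determines $\eta$ up to a positive scalar.
\item The positive Borel sets of $\Phi$ are the sets
\[
P=\Phi^\sigma\sqcup P_0\sqcup P_1\sqcup\dots\sqcup P_r .
\]
Here $\sigma$ is a possibly empty sum of elements of $\Phi^{\im}_+$ which is not a
full root, $P_0$ is a limit Borel set of $\Phi_0$, and $P_a$ is a negative or mixed
Borel set of $\Phi_a$ for $a\geq1$. The set $P$ determines $\Phi^\sigma$, $P_0$ and
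$\{P_1,\dots,P_r\}$.
\item The negative Borel sets of $\Phi$ are the sets $-P$ with $P$ positive.
\end{enumerate}
\end{theorem}

The subsystems $\Phi\cap\ker\eta$ in (2) and $\Phi_1,\dots,\Phi_r$ in (3) have
smaller rank than $\Phi$, so the recursion terminates. In contrast to the affine
case, an indecomposable symmetrizable matrix of indefinite type has a continuum of
$W$-orbits of Borel sets; see Corollary \ref{c:many}.

\subsection{Methods and related work}
Theorem \ref{t:closed} rests on the following fact: among any roots with sum zero,
there are two whose sum is a root or zero. If one of the roots is real, this is the
classical argument for finite root systems \cite[Ch.~VI, \S1.6--1.7]{B}. The point is
to handle families of imaginary roots, which we do with Kac's description of them
\cite[Ch.~5]{K}. Brackets of imaginary root spaces are studied in \cite{M}.

In affine type, the relation of Borel sets to infinite reduced words is known from
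work of Cellini--Papi \cite{CP} and Ito \cite{I}. For general Coxeter groups, limits
of chambers and infinite inversion sets were studied by Caprace--L\'ecureux \cite{CL}
and Hohlweg--Labb\'e \cite{HL}. Lemma \ref{l:ramsey} is a variant of the Niblo--Reeves
bound on families of pairwise crossing walls \cite{NR}. The pairs $(J,J^\perp)$ are
familiar from Looijenga's work on the boundary of the Tits cone \cite{L}.

Section \ref{s:back} recalls what we use about root systems. Theorems \ref{t:closed}
and \ref{t:lex} are proved in Section \ref{s:sums}, and Theorem \ref{t:limit} in
Section \ref{s:limit}. Section \ref{s:levi} analyses Levi subsystems. Section
\ref{s:class} proves Theorem \ref{t:class} and gives examples.

\section{Background on Kac--Moody root systems}\label{s:back}

\subsection{Real and imaginary roots}
Let $Q_+=\sum_i\NN\alpha_i$, and let $\hgt\in V^*$ be the height function. A real
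root $\beta$ has a coroot $\beta^\vee$ and a reflection
$s_\beta(v)=v-\langle v,\beta^\vee\rangle\beta$. For $J\subseteq I$, let $W_J$ be the
group generated by the simple reflections $s_j$ with $j\in J$. An element
$\sigma\in Q$ is \emph{antidominant} if $\langle\sigma,\alpha_i^\vee\rangle\leq0$ for
all $i$. The following facts are in \cite{K}.
\begin{enumerate}
\item[(K1)] If $\alpha$ is a root, $\beta$ is a real root and
$\langle\alpha,\beta^\vee\rangle<0$, then $\alpha+\beta\in\Delta\cup\{0\}$
(Prop.~5.1).
\item[(K2)] Every root has connected support (Lemma 1.6). The set $\Delta^{\im}_+$ is
$W$-stable (Prop.~5.2). Every nonzero antidominant element of $Q_+$ with connected
support lies in $\Delta^{\im}_+$ (Lemma 5.3). Nonzero integer multiples of imaginary
roots are imaginary roots (Prop.~5.5).
\item[(K3)] A $W$-orbit in $Q$ contains at most one antidominant element. The
stabilizer of such an element is generated by the simple reflections that fix it
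(Prop.~3.12, for the transpose of $A$).
\item[(K4)] If $A$ is symmetrizable, then $Q$ has an integral $W$-invariant symmetric
form $(\cdot,\cdot)$ with $(\alpha_i,\alpha_i)>0$ and
$\langle v,\beta^\vee\rangle=2(v,\beta)/(\beta,\beta)$ for real roots $\beta$. A root
$\alpha$ is imaginary if and only if $(\alpha,\alpha)\leq0$ (Props.~5.1 and 5.2).
\end{enumerate}

\subsection{Antidominant elements}\label{s:anti}
Let $\sigma\in Q_+$ be antidominant with support $J$. Write
$\sigma=\sigma_1+\dots+\sigma_r$, where the supports of the $\sigma_a$ are the
connected components $J_a$ of $J$. We call the $\sigma_a$ the \emph{components} of
$\sigma$. Put $\partial J=I\setminus(J\cup J^\perp)$. By (K2), a root lies outside
$V_J\cup V_{J^\perp}$ if and only if its support meets $\partial J$.

\begin{lemma}\label{l:anti}
\begin{enumerate}
\item Each $\sigma_a$ is an antidominant positive imaginary root.
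\item $\langle\sigma,\alpha_i^\vee\rangle<0$ for all $i\in\partial J$.
\item The stabilizer of $\sigma$ fixes each $\sigma_a$ and is contained in
$W_{J\cup J^\perp}$. In particular, it preserves each $V_{J_a}$, the space
$V_{J^\perp}$, and the set $\Delta_+\setminus(V_J\cup V_{J^\perp})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in J_a$ we have
$\langle\sigma_a,\alpha_i^\vee\rangle=\langle\sigma,\alpha_i^\vee\rangle\leq0$. For
$i\notin J_a$ we have $\langle\sigma_a,\alpha_i^\vee\rangle\leq0$, with strict
inequality if $i$ is adjacent to $J_a$. With (K2), this gives (1) and (2). If $s_i$
fixes $\sigma$, then $i\notin\partial J$, and the nonpositive numbers
$\langle\sigma_a,\alpha_i^\vee\rangle$ have sum zero, so they all vanish. Now (3)
follows from (K3).
\end{proof}

The monoid $\NN\Delta^{\im}_+$ is $W$-stable and contained in $Q_+$. Thus the orbit
of any $\sigma\in\NN\Delta^{\im}_+$ has an element of minimal height, and this
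element is antidominant. By (K3) and Lemma \ref{l:anti}(3), the space $V_\sigma$ and
the sets \eqref{e:pieces} are well defined. Clearly $V_{u\sigma}=uV_\sigma$ for
$u\in W$.

If $\sigma$ also lies in $V_K$, then an element of minimal height in $W_K\sigma$ is
already antidominant. Hence, for $\sigma\in\NN\Delta^{\im}_+$, $u\in W$ and
$K\subseteq I$,
\begin{equation}\label{e:hull}
\sigma\in uV_K\quad\Longrightarrow\quad V_\sigma\subseteq uV_K .
\end{equation}

\section{Sums of roots}\label{s:sums}

In this section $A$ is an arbitrary generalized Cartan matrix.

\subsection{Sums of positive imaginary roots}

\begin{lemma}\label{l:two}
Let $\gamma,\gamma'\in\Delta^{\im}_+$, where $\gamma$ is antidominant with support
$J$. If $\gamma+\gamma'$ is not a root, then $\gamma'\in V_{J^\perp}$.
\end{lemma}

\begin{proof}
Choose $w\in W$ such that $w\gamma+w\gamma'$ is antidominant. It is not a root, so
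its support is disconnected by (K2). The positive roots $w\gamma$ and $w\gamma'$ have
connected supports, so they are its two components. By Lemma \ref{l:anti}(1),
$w\gamma$ is antidominant, and hence $w\gamma=\gamma$ by (K3). It follows that
$w\gamma'\in V_{J^\perp}$. Since $w$ fixes $\gamma$, it preserves $V_{J^\perp}$ by
Lemma \ref{l:anti}(3).
\end{proof}

\begin{lemma}\label{l:unique}
Let $\gamma_1,\dots,\gamma_r\in\Delta^{\im}_+$, and suppose that
$\gamma_i+\gamma_j\notin\Delta$ for all $i\neq j$. Put $\sigma=\sum_i\gamma_i$. If
$w\sigma$ is antidominant, then $w\gamma_1,\dots,w\gamma_r$ are its components. In
particular, $\sigma$ determines the $\gamma_i$ up to order.
\end{lemma}

\begin{proof}
Fix $i$. Choose $u\in W$ such that $u\gamma_i$ is antidominant, with support $J$. By
Lemma \ref{l:two}, the element $\tau=\sum_{j\neq i}u\gamma_j$ lies in $V_{J^\perp}$.
Choose $u'\in W_{J^\perp}$ such that $u'\tau$ is antidominant. As $u'$ fixes
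$u\gamma_i$, the element $u'u\sigma$ is antidominant and has $u'u\gamma_i$ as a
component.

By (K3) we have $w\sigma=u'u\sigma$. So $w(u'u)^{-1}$ stabilizes this element, and
fixes its components by Lemma \ref{l:anti}(3). Therefore $w\gamma_i=u'u\gamma_i$ is a
component of $w\sigma$. This holds for every $i$. The components are linearly
independent and $\sum_iw\gamma_i=w\sigma$, so each of them occurs exactly once.
\end{proof}

\subsection{Roots with sum zero}

\begin{proposition}\label{p:pair}
If $\beta_1,\dots,\beta_n$ are roots with sum zero and $n\geq1$, then
$\beta_i+\beta_j\in\Delta\cup\{0\}$ for some $i\neq j$.
\end{proposition}

\begin{proof}
Suppose that some $\beta_i$ is real. Then
$\sum_{j\neq i}\langle\beta_j,\beta_i^\vee\rangle=-2$, so one term is negative and
(K1) applies.

Otherwise, write the given roots as
$\gamma_1,\dots,\gamma_r,-\gamma'_1,\dots,-\gamma'_s$ with
$\gamma_i,\gamma'_j\in\Delta^{\im}_+$. Then $r,s\geq1$ and
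$\sum_i\gamma_i=\sum_j\gamma'_j$. If two of the $\gamma_i$, or two of the
$\gamma'_j$, add up to a root, we are done. If not, Lemma \ref{l:unique} gives
$\gamma_1=\gamma'_j$ for some $j$, which is a pair with sum zero.
\end{proof}

\subsection{Proof of Theorem \ref{t:closed}}
The intersection of $\Delta$ with a submonoid of $Q$ is closed. Conversely, let $S$
be closed, and let $\beta=\beta_1+\dots+\beta_n$ be a root with all $\beta_i\in S$.
We prove that $\beta\in S$ by induction on $n$, the case $n=1$ being trivial. Apply
Proposition \ref{p:pair} to $\beta_1,\dots,\beta_n,-\beta$.

If $\beta_i+\beta_j\in\Delta\cup\{0\}$ for some $i\neq j$, then
$\beta_i+\beta_j\in S\cup\{0\}$, and $\beta$ is a shorter sum of elements of $S$.
Otherwise $\beta-\beta_i\in\Delta\cup\{0\}$ for some $i$. If it is zero, then
$\beta\in S$. If it is a root, then it lies in $S$ by induction, and
$\beta=(\beta-\beta_i)+\beta_i\in S$. \qed

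\subsection{Proof of Theorem \ref{t:lex}}

\begin{lemma}\label{l:half}
Let $P\neq\Phi$ be a parabolic set of a Levi subsystem $\Phi$. There is a nonzero
$\eta\in(\Span\Phi)^*$ which is nonnegative on $P$. For any such $\eta$,
\begin{equation}\label{e:half}
P=\{\alpha\in\Phi\mid\eta(\alpha)>0\}\sqcup(P\cap\ker\eta).
\end{equation}
\end{lemma}

\begin{proof}
Take $\alpha\in\Phi\setminus P$, so that $-\alpha\in P$. Suppose that $\alpha$ is a
nonnegative real combination of finitely many elements of $P$. Since roots are
rational vectors, the coefficients can be taken in $\QQ$. Thus $k\alpha\in\NN P$ for
some integer $k\geq1$, and $\alpha=k\alpha+(k-1)(-\alpha)\in\NN P$. This contradicts
Theorem \ref{t:closed}.

So the convex cone generated by $P$ is a proper subset of the finite dimensional
space $\Span\Phi$, and it lies in a closed half-space $\{\eta\geq0\}$. If
$\beta\in\Phi$ and $\eta(\beta)>0$, then $-\beta\notin P$, whence $\beta\in P$.
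\end{proof}

Lexicographic subsets of $\Phi$ are parabolic. Conversely, let $P$ be parabolic. If
$P=\Phi$, take $m=0$ in \eqref{e:lex}. If not, use \eqref{e:half}. The set
$P\cap\ker\eta$ is parabolic in the Levi subsystem $\Phi\cap\ker\eta$, whose rank is
smaller. Extending functionals to $V$, we conclude by induction that $P$ is
lexicographic.

If $P$ is a Borel set, then no root of $\Phi$ is annihilated by all the $\eta_i$. We
may therefore append further functionals until they span $V^*$, without changing $P$.
This yields a translation invariant total order on $Q$. Conversely, the roots that
are positive for such an order form a Borel set. \qed

\begin{corollary}\label{c:verma}
Let $P$ be a Borel set of $\Delta$ and let $\lambda\in\h^*$. The $\lambda$-weight
space of $U(\g)\otimes_{U(\bor_P)}\mathbb{C}_\lambda$ is one-dimensional, and this
module has a unique simple quotient.
\end{corollary}

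\begin{proof}
By Theorem \ref{t:lex}, zero is not a nonempty sum of elements of $-P$. The first
claim follows from the Poincar\'e--Birkhoff--Witt theorem. Hence the proper
submodules, and also their sum, have zero $\lambda$-weight space.
\end{proof}

\begin{remark}
Theorem \ref{t:closed} also holds when $I$ is infinite, because any finite set of
roots is supported on a finite subdiagram. For a Borel set $P$, the monoid $\NN P$
then defines a partial order on the torsion-free group $Q$, and this extends to a
total order. So the last sentence of Theorem \ref{t:lex} holds in infinite rank too.
\end{remark}

\section{Borel sets and infinite reduced words}\label{s:limit}

From now on $A$ is symmetrizable and $\Phi$ is a Levi subsystem.

\subsection{Two lemmas on real roots}

\begin{lemma}\label{l:ramsey}
Let $R$ be an infinite set of positive real roots. There is $\gamma\in R$ such that,
for infinitely many $\gamma'\in R$, one of $\gamma'\pm\gamma$ is an imaginary root.
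\end{lemma}

\begin{proof}
Real roots have finitely many square lengths, so we may assume that
$(\gamma,\gamma)=\ell$ for all $\gamma\in R$. Colour a pair $\{\gamma,\gamma'\}$ by
the integer $(\gamma,\gamma')$ if its absolute value is less than $\ell$, and by
$\infty$ otherwise. By Ramsey's theorem we may assume that all pairs have the same
colour.

If this colour is an integer $c$, then the Gram matrix of any $k$ elements of $R$ is
$(\ell-c)$ times the identity plus a matrix of rank at most one. Its rank is at least
$k-1$, which is impossible for $k>|I|+1$. Hence $|(\gamma,\gamma')|\geq\ell$ for all
$\gamma\neq\gamma'$ in $R$. For the appropriate sign, $\gamma'\pm\gamma$ is a root by
(K1), and its square length is $2\ell-2|(\gamma,\gamma')|\leq0$. It is imaginary by
(K4).
\end{proof}

For $\zeta\in(\Span\Phi)^*$, put $N_\zeta=\{\alpha\in\Phi_+\mid\zeta(\alpha)<0\}$.

\begin{lemma}\label{l:finite}
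Suppose that $\zeta$ vanishes on no root of $\Phi$ and that $N_\zeta$ is finite. Then
$\{\alpha\in\Phi\mid\zeta(\alpha)>0\}=w\Phi_+$ for some $w\in W_\Phi$. In particular
$N_\zeta=N_\Phi(w)$.
\end{lemma}

\begin{proof}
We use induction on $|N_\zeta|$. If $N_\zeta$ is empty, take $w=1$. Otherwise let
$\gamma\in N_\zeta$. It is real, for if it were imaginary, all its positive multiples
would lie in $N_\zeta$. Put $s=s_\gamma$ and $\zeta'=\zeta\circ s$.

The reflection $s$ permutes $\Phi_+\setminus N_\Phi(s)$, so $N_\zeta$ and
$N_{\zeta'}$ have equally many elements in this set. If $\alpha\in N_\Phi(s)$, then
$s\alpha=\alpha-c\gamma$ with $c>0$, so $\zeta'(\alpha)>\zeta(\alpha)$. Moreover,
$\gamma\in N_\Phi(s)$ belongs to $N_\zeta$ and not to $N_{\zeta'}$. Thus
$|N_{\zeta'}|<|N_\zeta|$. If $w'$ works for $\zeta'$, then $sw'$ works for $\zeta$.
\end{proof}

\subsection{Approximation by inversion sets}

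\begin{proposition}\label{p:approx}
Let $P$ be a Borel set of $\Phi$ containing $\Phi^{\im}_+$, and put
$N=\Phi_+\setminus P$. For every finite subset $F\subseteq N$ there is
$w\in W_\Phi$ with $F\subseteq N_\Phi(w)\subseteq N$.
\end{proposition}

\begin{proof}
We use induction on the rank, the case $\Phi=\varnothing$ being trivial. Choose
$\eta$ as in Lemma \ref{l:half}, and put $\Phi'=\Phi\cap\ker\eta$. Note that
$\eta\leq0$ on $N$. By induction there is $u\in W_{\Phi'}$ with
\[
F\cap\Phi'\subseteq N_{\Phi'}(u)\subseteq N .
\]
Let $\xi=\hgt\circ u^{-1}$. It vanishes on no root, and the elements of $\Phi_+$ on
which it is negative form the finite set $N_\Phi(u)$. We have
$N_\Phi(u)\cap\Phi'=N_{\Phi'}(u)$.

Put $\zeta=\eta+\varepsilon\xi$ on $\Span\Phi$. Since $\Phi$ is countable, we can
choose $\varepsilon>0$ so that $\zeta$ vanishes on no root of $\Phi$, and so small
that $\zeta$ and $\eta$ have the same sign on the finite set
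$(F\cup N_\Phi(u))\setminus\Phi'$. Then $F\subseteq N_\zeta$.

We claim that $N_\zeta\subseteq N$. Let $\alpha\in N_\zeta$. If $\eta(\alpha)<0$, then
$\alpha\in N$. If $\eta(\alpha)\geq0$, then $\xi(\alpha)<0$, so
$\alpha\in N_\Phi(u)$. The choice of $\varepsilon$ now forces $\eta(\alpha)=0$, and
hence $\alpha\in N_{\Phi'}(u)\subseteq N$. This proves the claim. In particular,
$N_\zeta$ consists of real roots.

Suppose that $N_\zeta$ is infinite. By Lemma \ref{l:ramsey} there are $\gamma$ and
distinct $\gamma_1,\gamma_2,\ldots$ in $N_\zeta$ such that
$\delta_n=\gamma_n\pm\gamma$ is an imaginary root for a suitable sign. Clearly
$\delta_n\in\Phi$. The roots $u^{-1}\gamma_n$ are distinct and almost all positive,
so $\xi(\gamma_n)\to\infty$. Hence, for large $n$, the imaginary root
$u^{-1}\delta_n$ is positive, and so $\delta_n\in\Phi^{\im}_+\subseteq P$. But
\[
\eta(\delta_n)<-\varepsilon\xi(\gamma_n)+|\eta(\gamma)|<0
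\]
for large $n$, contrary to the choice of $\eta$. Thus $N_\zeta$ is finite, and Lemma
\ref{l:finite} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:limit}}
Consider the limit Borel set defined by a sequence $(w_n)$. On each finite set of
roots it agrees with $w_n\Phi_+$ for large $n$. Hence it is a Borel set, and it
contains $\Phi^{\im}_+$.

Conversely, let $P\supseteq\Phi^{\im}_+$ be a Borel set. Write $N=\Phi_+\setminus P$
as a union of finite sets $F_1,F_2,\ldots$, and put $w_0=1$. Proposition
\ref{p:approx} successively gives $w_n\in W_\Phi$ with
$F_n\cup N_\Phi(w_{n-1})\subseteq N_\Phi(w_n)\subseteq N$. So $P$ is a limit Borel
set. \qed

\section{Decompositions of Levi subsystems}\label{s:levi}

\subsection{The decomposition defined by a sum of imaginary roots}
Let $\sigma$ be a sum of elements of $\Phi^{\im}_+$. We use the notation of
\S\ref{s:list}.

\begin{lemma}\label{l:pieces}
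\begin{enumerate}
\item $\Phi=\Phi^\sigma\sqcup(-\Phi^\sigma)\sqcup\Phi_0\sqcup\Phi_1\sqcup\dots
\sqcup\Phi_r$.
\item Each summand of $\sigma$ lies in one of $\Phi_1,\dots,\Phi_r$. The sum
$\sigma_a$ of those in $\Phi_a$ is a full root of $\Phi_a$, and
$V_{\sigma_a}=wV_{J_a}$.
\item $(\alpha,\sigma)<0$ for all $\alpha\in\Phi^\sigma$.
\item If $P_a$ is a Borel set of $\Phi_a$ for $0\leq a\leq r$, then
$\Phi^\sigma\sqcup P_0\sqcup\dots\sqcup P_r$ is a Borel set of $\Phi$.
\item If one of $\Phi_1,\dots,\Phi_r$ contains a full root of $\Phi$, then $\sigma$
is a full root of $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta^{\im}_+$ is $W$-stable, we may replace $\Phi$ by $w^{-1}\Phi$ and assume
that $w=1$.

Part (1) holds because roots have connected supports. For the same reason, each
summand of $\sigma$ is supported in one $J_a$. So the $\sigma_a$ are the components
of $\sigma$, and (2) follows from Lemma \ref{l:anti}(1).

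A root in $\Phi^\sigma$ is positive and its support meets $\partial J$. Thus (3)
follows from antidominance and Lemma \ref{l:anti}(2).

The sum of the coordinates indexed by $\partial J$ is a linear function which is
positive on $\Phi^\sigma$ and zero on $\Phi_0,\dots,\Phi_r$. Also, a sum of roots from
two different sets among $\Phi_0,\dots,\Phi_r$ has disconnected support, so it is not
a root. Together with (1), these observations give (4).

Finally, let $\gamma\in\Phi_a$ be a full root of $\Phi$, where $a\geq1$. By
\eqref{e:hull}, $\Phi\subseteq V_\gamma\subseteq V_{J_a}$. Hence $\Phi=\Phi_a$ and
$\sigma=\sigma_a$, and (5) follows from (2).
\end{proof}

\begin{lemma}\label{l:span}
Suppose that the summands of $\sigma$ span $\Span\Phi^{\im}_+$. Then
$\Phi^\sigma=\varnothing$, and $\Phi_0$ is a finite set of real roots. If $\Phi$ is
connected, then $\sigma$ is a full root of $\Phi$.
\end{lemma}

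\begin{proof}
We have $\Phi^{\im}_+\subseteq wV_J$, so all roots in $\Phi^\sigma$ and $\Phi_0$ are
real. Then $\Phi_0$ is finite by Lemma \ref{l:ramsey}.

Suppose that $\alpha\in\Phi^\sigma$. The reflection $s_\alpha$ preserves
$\Phi^{\im}_+$, so $s_\alpha\sigma-\sigma\in wV_J$. By Lemma \ref{l:pieces}(3) this
vector is a nonzero multiple of $\alpha$, which contradicts $\alpha\notin wV_J$.

The last claim follows from Lemma \ref{l:pieces}(5), since
$\Phi^{\im}_+\subseteq\Phi_1\cup\dots\cup\Phi_r$.
\end{proof}

\subsection{Full roots and the imaginary cone}
Let $C_\Phi$ be the convex cone generated by $\Phi^{\im}_+$.

\begin{lemma}\label{l:cone}
Let $\Phi$ be connected, and suppose that $\Phi^{\im}_+$ contains two roots that are
not proportional. Then every full root is an interior point of $C_\Phi$ in
$\Span\Phi$, and the union of the rays through the full roots is dense in $C_\Phi$.
\end{lemma}

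\begin{proof}
Every point of $C_\Phi$ is a limit of combinations, with positive rational
coefficients, of a finite subset of $\Phi^{\im}_+$ which spans $\Span\Phi^{\im}_+$.
By Lemma \ref{l:span}, each such combination has a positive multiple that is a full
root. This proves density.

Let $\gamma$ be a full root. After applying an element of $W$ to $\Phi$, we may assume
that $\gamma$ is antidominant. Its support $J$ is connected, and
$\Phi\subseteq V_J$. Put
\[
K=\{i\in J\mid\langle\gamma,\alpha_i^\vee\rangle=0\}.
\]
If $K=J$, then $J$ is of affine type, so the form on $V_J$ is positive semidefinite of
corank one \cite[Cor.~4.3, Prop.~4.7]{K}. All imaginary roots of $\Phi$ would then be
proportional. Hence $K\neq J$.

Let $K'$ be a connected component of $K$, and let $\gamma'$ be the part of $\gamma$
supported on $K'$. Then $\langle\gamma',\alpha_i^\vee\rangle\geq0$ for all $i\in K'$.
The inequality is strict for some $i$, since $K'$ is adjacent to $J\setminus K'$. By
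\cite[Thm.~4.3]{K}, $K'$ is of finite type. Thus $W_K$ is finite.

Let $\alpha\in\Phi$. Choose $u\in W_K$ such that $u\alpha$ has minimal height. Then
$\langle u\alpha,\alpha_i^\vee\rangle\leq0$ for $i\in K$. For large $k\in\NN$, the
element $k\gamma+u\alpha$ lies in $Q_+$, has support $J$, and is antidominant. By
(K2),
\[
k\gamma+\alpha=u^{-1}(k\gamma+u\alpha)\in\Phi^{\im}_+ .
\]
This holds for every $\alpha$ in the symmetric spanning set $\Phi$. So $\gamma$ is an
interior point of $C_\Phi$.
\end{proof}

\section{Classification of the Borel sets}\label{s:class}

\subsection{Proof of Theorem \ref{t:class}(1) and (4)}
Choose $\sigma$ as in Lemma \ref{l:span}. Then
$\Phi=\Phi_0\sqcup\dots\sqcup\Phi_r$, with $\Phi_0$ finite and the other parts
connected. A Borel set of $\Phi$ meets each part in a Borel set, and the converse is
Lemma \ref{l:pieces}(4). As $\Phi_0$ has no imaginary roots, Theorem \ref{t:limit}
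applies to all its Borel sets. This proves (1). Part (4) is immediate from the
definitions. \qed

\subsection{Proof of Theorem \ref{t:class}(2)}
Let $P$ be mixed, with full roots $\gamma\in P$ and $\gamma'\in-P$. They are not
proportional, by Theorem \ref{t:lex}. So Lemma \ref{l:cone} applies, and both are
interior points of $C_\Phi$. Choose $\eta$ as in Lemma \ref{l:half}. Then
$\eta(\gamma)\geq0\geq\eta(\gamma')$ and $\eta\neq0$. Hence $\eta$ takes both signs on
$C_\Phi$, and therefore on $\Phi^{\im}_+$. By \eqref{e:half}, $P$ has the stated form.

Conversely, a set $P$ of the stated form is a Borel set. Since $\eta$ takes both signs
on $\Phi^{\im}_+$, Lemma \ref{l:cone} applies and shows that $\eta$ takes both signs
on the full roots. So $P$ is mixed.

For uniqueness, suppose that $\eta$ and $\eta'$ both give $P$ and are not
proportional. The hyperplane $\ker\eta$ meets the interior of $C_\Phi$, so it contains
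an interior point at which $\eta'\neq0$. Near this point there is a nonempty open
subset of $C_\Phi$ on which $\eta$ and $\eta'$ have opposite signs. By Lemma
\ref{l:cone}, they have opposite signs on some full root. This root lies in both $P$
and $-P$, a contradiction. Thus $\eta'=c\eta$. Both functionals are nonnegative on
$P$, so $c>0$. Finally, $P'=P\cap\ker\eta$. \qed

\subsection{Proof of Theorem \ref{t:class}(3)}
Let $P$ be positive, and put
\[
E=\Phi^{\im}_+\setminus P=\Phi^{\im}_+\cap(-P).
\]
Let $\sigma$ be the sum of a finite subset of $E$ that spans $\Span E$, and use the
notation of Lemma \ref{l:pieces}. Then $E\subseteq wV_J$. For $a\geq1$, the root
$\sigma_a$ is a sum of elements of the closed set $-P$, so $\sigma_a\in E$ by Theorem
\ref{t:closed}. Hence $P_a=P\cap\Phi_a$ is not a positive Borel set of $\Phi_a$. By
the same theorem, $\sigma$ lies in $E$ if it is a root. Since $P$ is positive,
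$\sigma$ is not a full root of $\Phi$. As $E\cap\Phi_0=\varnothing$, the set
$P_0=P\cap\Phi_0$ is a limit Borel set by Theorem \ref{t:limit}.

To see that $P$ has the stated form, it remains to show that $\Phi^\sigma\subseteq P$.
Suppose that $\alpha\in\Phi^\sigma\cap(-P)$. If $\alpha$ were imaginary, it would be
positive by (K2), and would lie in $E\subseteq wV_J$. So $\alpha$ is real. By Lemma
\ref{l:pieces}(3), $(\alpha,\sigma_a)<0$ for some $a\geq1$. Then
\[
s_\alpha\sigma_a=\sigma_a+c\alpha
\]
for a positive integer $c$. This is a positive imaginary root of $\Phi$, and it lies
in $-P$ by Theorem \ref{t:closed}. Thus it lies in $E$ but not in $wV_J$, a
contradiction.

Conversely, let $P=\Phi^\sigma\sqcup P_0\sqcup\dots\sqcup P_r$ be as in the statement.
It is a Borel set by Lemma \ref{l:pieces}(4). Define $E$ as above. There are no
positive imaginary roots in $-\Phi^\sigma$ or in $-P_0$, so
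\[
E\subseteq\Phi_1\cup\dots\cup\Phi_r .
\]
By Lemma \ref{l:pieces}(5), $E$ contains no full root of $\Phi$. So $P$ is positive.

It remains to recover the data from $P$. If $\gamma\in E\cap\Phi_a$, then
$V_\gamma\subseteq wV_{J_a}$ by \eqref{e:hull}. For each $a\geq1$ the set $P_a$ is not
positive, so $E$ contains a full root $\gamma$ of $\Phi_a$. For this root
$\sigma_a\in V_\gamma$, and \eqref{e:hull} gives
$wV_{J_a}=V_{\sigma_a}\subseteq V_\gamma$. Therefore the spaces $wV_{J_a}$ are the
maximal ones among the spaces $V_\gamma$ with $\gamma\in E$, and they are determined
by $P$. They in turn determine $\Phi_1,\dots,\Phi_r$ and their sum $wV_J$. By Lemma
\ref{l:pieces}(1) and (3), $\Phi_0$ consists of the roots of $\Phi$ that lie outside
$wV_J$ and are orthogonal to it. Finally, $P_a=P\cap\Phi_a$ for $0\leq a\leq r$, and
$\Phi^\sigma$ is the rest of $P$. \qed

\subsection{Orbits and examples}

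\begin{corollary}\label{c:many}
If $A$ is indecomposable, symmetrizable and of indefinite type, then the Borel sets of
$\Delta$ form $2^{\aleph_0}$ orbits under $W\times\{\pm1\}$.
\end{corollary}

\begin{proof}
By \cite[Thm.~5.6]{K} there is $\gamma\in\Delta^{\im}_+$ with support $I$ and
$\langle\gamma,\alpha_i^\vee\rangle<0$ for all $i$. It is a full root of $\Delta$, and
$s_i\gamma$ is not proportional to it. So the functionals that take both signs on
$\Delta^{\im}_+$ form a nonempty open subset of $V^*$, where $\dim V\geq2$. By Theorem
\ref{t:class}(2), different rays in this set give different Borel sets. Both $\Delta$
and $W$ are countable.
\end{proof}

\begin{example}
Let $A$ be affine. All positive imaginary roots are proportional and full. So there
are no mixed Borel sets, and $\sigma=0$ in Theorem \ref{t:class}(3). The Borel sets
are the limit Borel sets and their negatives, in agreement with \cite{CP,I}.
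\end{example}

\begin{example}
Let $I=\{1,2\}$ and $a_{12}a_{21}>4$. Again $\sigma=0$ in Theorem \ref{t:class}(3).
The positive Borel sets are the sets $w\Delta_+$ and the two sets given by the
infinite words $s_1s_2s_1\cdots$ and $s_2s_1s_2\cdots$. A mixed Borel set is given by
an open half-plane whose boundary line meets the interior of $C_\Delta$. Each such
half-plane gives one Borel set if the line is irrational, and two if it is rational.
\end{example}

\begin{example}
Let $A$ be of type $E_{10}$. The only proper subdiagram which is not of finite type is
$J=E_9$, and $J^\perp=\varnothing$. Let $\delta$ be the minimal positive imaginary
root supported on $J$. The positive Borel sets are the limit Borel sets and the
$W$-conjugates of the sets
\[
(\Delta_+\setminus V_J)\sqcup P_1,
\]
where $P_1$ is a Borel set of the affine root system $\Delta\cap V_J$ containing
$-\delta$.
\end{example}

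\end{document}
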